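\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\WR}{\mathcal{WR}}

\begin{document}

\baselineskip=17pt

\title{A note on weakly Ramsey ideals and intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwela proved that three properties of an ideal are equivalent: failing to be weakly Ramsey, lying above the ideal $\WR$ in the Kat\v{e}tov order, and containing an isomorphic copy of $\WR$. We give a short proof directly from the definitions. We view $\WR$ as an ideal on the finite intervals of $\omega$ and define the reduction explicitly, sending each number $x$ to an interval with right endpoint $x$. This removes the auxiliary ideals and the comparison lemma on which the original proof rests.
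\end{abstract}

\maketitle

\section{Introduction}

By an \emph{ideal} on a countably infinite set $X$ we mean a family $\I\subset\mathcal{P}(X)$ which contains all finite sets, does not contain $X$, and is closed under subsets and finite unions. Sets outside $\I$ are \emph{$\I$-positive}, and $\I^*$ is the filter of complements of members of $\I$. The ideal \emph{generated} by a family consists of the sets covered by finitely many of its members.

Let $\I$ and $\J$ be ideals on $X$ and $Y$. Call $f\colon X\to Y$ a \emph{reduction} of $\J$ to $\I$ if $f^{-1}[A]\in\I$ whenever $A\in\J$. It is enough to check this on generators of $\J$. We write $\J\leq_K\I$ if a reduction exists (the \emph{Kat\v{e}tov order}), and $\J\sqsubseteq\I$ if a bijective one exists.

\begin{defin}[Kwela \cite{Kwela}]
The ideal $\WR$ on $\omega\times\omega$ has two types of generators. Those of the \emph{first type} are the vertical lines $V_n=\{n\}\times\omega$. Those of the \emph{second type} are the sets in which any two distinct points $(i,j)$ and $(k,l)$ satisfy $k>i+j$ or $i>k+l$.
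\end{defin}

A \emph{tree} on $X$ is a nonempty set $T\subset X^{<\omega}$ closed under initial segments. Its \emph{ramification} at $s\in T$ is $R_s=\{x\in X:s^\frown(x)\in T\}$. A \emph{branch} is an infinite sequence whose finite initial segments all lie in $T$.

\begin{defin}[cf.\ Laflamme \cite{Laflamme}]
We call $\I$ \emph{weakly Ramsey} if each tree whose ramifications all belong to $\I^*$ has a branch with $\I$-positive range.
\end{defin}

The purpose of this note is to give a simpler proof of the main result of \cite{Kwela}. No definability assumption is made on $\I$.

\begin{thm}[{Kwela \cite[Theorem 1.3]{Kwela}}]
\label{main}
For every ideal $\I$ the following are equivalent:
\begin{enumerate}
\item $\I$ is not weakly Ramsey;
\item $\WR\sqsubseteq\I$;
\item $\WR\leq_K\I$.
\end{enumerate}
\end{thm}

Weak Ramseyness comes from Laflamme's work on filter games \cite{Laflamme}, and Theorem \ref{main} expresses the existence of a winning strategy in one of those games through a single ideal. Guzm\'an Gonz\'alez and Navarro-Castillo \cite{GN} quote it for this purpose in their study of dichotomies in the Solovay model. Applications to ideal limits of quasi-continuous functions can be found in \cite{Kwela} and \cite{KS}.

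The only earlier proof known to us is the one in \cite{Kwela}. It first restates weak Ramseyness in terms of colorings and partitions. From a partition witnessing (1) it obtains, in two cases, a function $\pi\colon\omega\times\omega\to\omega$ and an auxiliary ideal $\WR^\pi\sqsubseteq\I$. Most of the work then lies in showing that all the ideals $\WR^\pi$ are $\sqsubseteq$-equivalent to $\WR$ \cite[Lemma 5.4]{Kwela}. This is done by gluing together infinitely many recursively constructed partial injections.

Like Kwela, we send the $n$-th piece of a partition into the $n$-th vertical line. The new point is the position within that line: an element $x\geq n$ of the $n$-th piece goes to $(n,x-n)$. The sum of the coordinates, which is the quantity occurring in the definition of $\WR$, is then $x$ itself. This makes the map both one-to-one and a reduction of $\WR$, so there are no auxiliary ideals to compare. Colorings and the division into cases also disappear.

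The other ingredients are known, and we prove them in full. Lemma \ref{diagonal} is Grigorieff's diagonalization of a tree \cite{Grigorieff} and corresponds to one implication of \cite[Proposition 3.3]{Kwela}. The proof of (3)$\Rightarrow$(1) is Kwela's pull-back argument, carried out with a tree instead of a coloring. Turning a one-to-one reduction into a bijection by changing it on a small set is a standard device (cf.\ \cite[Lemma 3.3]{BFMS}).

Section 2 replaces a tree by a sequence of sets, and Section 3 proves Theorem \ref{main}.

\section{Failure of weak Ramseyness}

\begin{lem}[Essentially Grigorieff]
\label{diagonal}
Let $\I$ be an ideal on $\omega$ which is not weakly Ramsey. Then there are sets $A_n\in\I$ with $\{0,\ldots,n\}\subset A_n$, for $n\in\omega$, such that $\I$ contains every $H\subset\omega$ satisfying
\begin{equation}
\label{sparse}
y\notin A_x\quad\text{for all }x<y\text{ in }H.
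\end{equation}
\end{lem}

\begin{proof}
Fix a tree $T$ with all ramifications $R_s$ in $\I^*$ and the ranges of all branches in $\I$. Let $T_n$ consist of the strictly increasing $s\in T$ with all terms at most $n$, including the empty sequence. Since $T_n$ is finite,
$$A_n=\{0,\ldots,n\}\cup\bigcup_{s\in T_n}(\omega\setminus R_s)$$
belongs to $\I$.

Suppose that $H$ satisfies \eqref{sparse}. We may assume that it is infinite, say $H=\{x_0<x_1<\ldots\}$. We check by induction that $s_k=(x_1,\ldots,x_k)$ lies in $T$, starting from the empty sequence $s_0$. If $s_k\in T$, then $s_k\in T_{x_k}$. So $x_{k+1}\notin A_{x_k}$ gives $x_{k+1}\in R_{s_k}$, that is, $s_{k+1}\in T$. Thus $H\setminus\{x_0\}$ is the range of a branch, and $H\in\I$.
\end{proof}

\section{Proof of the characterization}

\begin{rem}
\label{intervals}
Identify the point $(i,j)$ with the interval of integers $[i,i+j]$. Then $\omega\times\omega$ becomes the set $P$ of all nonempty finite intervals of $\omega$, and
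\begin{itemize}
\item $V_n$ is the set of intervals with left endpoint $n$;
\item the generators of the second type are exactly the families of pairwise disjoint intervals.
\end{itemize}
Indeed, $[i,i+j]$ and $[k,k+l]$ are disjoint precisely when $k>i+j$ or $i>k+l$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
The three conditions are preserved by renaming the underlying set, so let $\I$ be an ideal on $\omega$. We regard $\WR$ as an ideal on $P$, as in Remark \ref{intervals}.

\medskip\noindent
{\bf (2) $\Rightarrow$ (3):} A bijective reduction is a reduction.

\medskip\noindent
{\bf (3) $\Rightarrow$ (1):} Let $f\colon\omega\to P$ be a reduction of $\WR$ to $\I$. Let $T$ be the tree of all sequences $s=(x_0,\ldots,x_{k-1})$ such that $f(x_i)\cap f(x_j)=\emptyset$ for $i<j<k$. Given such an $s$, choose $n$ with all $f(x_i)\subset[0,n]$. Every interval starting after $n$ is disjoint from all the $f(x_i)$, so
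$$\omega\setminus R_s\subset f^{-1}[V_0\cup\ldots\cup V_n]\in\I.$$
Hence all ramifications of $T$ are in $\I^*$. If $H$ is the range of a branch, then $f[H]$ is a family of pairwise disjoint intervals, and so $H\subset f^{-1}[f[H]]\in\I$. Therefore $\I$ is not weakly Ramsey.

\medskip\noindent
{\bf (1) $\Rightarrow$ (2):} Take the sets $A_n$ from Lemma \ref{diagonal} and put
$$\ell(x)=\min\{n:x\in A_n\},\qquad f(x)=[\ell(x),x].$$
Since $x\in A_x$, we have $\ell(x)\leq x$, so $f$ maps $\omega$ into $P$. It is one-to-one, because $x$ is the right endpoint of $f(x)$.

We check that $f$ is a reduction. For generators of the first type we have $f^{-1}[V_n]\subset A_n\in\I$. Now let $G$ be a family of pairwise disjoint intervals, and let $x<y$ belong to $f^{-1}[G]$. The intervals $[\ell(x),x]$ and $[\ell(y),y]$ are distinct members of $G$, hence disjoint. This forces $x<\ell(y)$, and so $y\notin A_x$. Thus $f^{-1}[G]$ satisfies \eqref{sparse} and belongs to $\I$.

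It remains to make $f$ onto. Since $\omega\notin\I$, we can recursively choose $b_k\notin\bigcup_{i<k}A_{b_i}$. These numbers are strictly increasing, and the infinite set $B=\{b_k:k\in\omega\}$ satisfies \eqref{sparse}, so $B\in\I$. The countable set $P\setminus f[\omega\setminus B]$ is also infinite, as it contains $f[B]$. Let $g$ map $B$ bijectively onto this set and agree with $f$ outside $B$. Then $g\colon\omega\to P$ is a bijection, and for every $A\in\WR$ we have
$$g^{-1}[A]\subset f^{-1}[A]\cup B\in\I.$$
Hence $\WR\sqsubseteq\I$.
\end{proof}

\end{document}
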